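\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exactly How Far Normalized Information Distance Is from Being Semicomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized information distance (NID) is neither lower nor upper semicomputable, so an algorithm that converges to it has to revise its estimates in both directions. We determine how often. If a fixed error $0<\eps<1/2$ is allowed, the optimal number of downward revisions on strings of length $n$ is the integer part of $\log(n/K(n))/\log(1/(1-2\eps))+o(1)$, where $K$ is prefix Kolmogorov complexity. We give equally exact formulas for upward revisions and for oscillations. When the error varies with $n$, we determine all three quantities up to an additive $O(1/\eps)$. We also find the optimal total size of the revisions, which for zero error is $2\ln(n/K(n))-1+o(1)$. Finally, an oracle makes a bounded number of revisions possible if and only if it computes the halting problem.

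{\em Index Terms}---
Normalized information distance, Kolmogorov complexity, semicomputability, oscillations.
\end{abstract}

\section{Introduction}

The information distance between two strings is the amount of information needed to obtain either one from the other \cite{BGLVZ}. Dividing it by the larger of the two Kolmogorov complexities gives the normalized information distance (NID) of \cite{Li04},
\[
e(x,y)=\frac{\max\{K(x|y),K(y|x)\}}{\max\{K(x),K(y)\}}.
\]
This is the ideal quantity behind compression-based clustering and classification \cite{LiVi}. Its numerator and denominator can both be approximated from above, so $e$ is computable in the limit.

Terwijn, Torenvliet, and Vit\'anyi \cite{TTV} proved that $e$ is (i) not lower semicomputable and (ii) not upper semicomputable. They conjectured that no computable approximation of $e$ has a bounded number of downward steps. Ambos-Spies, Merkle, and Terwijn \cite{AMT} confirmed this, by showing that the number of oscillations is unbounded.

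To state the later results we need some terms. An {\em $\eps$-approximation} is a total computable rational-valued function $\phi(x,y,t)$, defined for strings $x,y$ of equal length, whose limit in $t$ exists and differs from $e(x,y)$ by at most $\eps$. On a given pair, the step from $t$ to $t+1$ is a {\em fall} if $\phi$ decreases and a {\em rise} if $\phi$ increases. If we list the falls and rises in order, each maximal block of the same kind is one {\em oscillation}. The {\em total update} is $\sum_t|\phi(x,y,t+1)-\phi(x,y,t)|$. We measure each of these four costs by its maximum over all pairs of length $n$.

The strongest earlier bounds are due to Bauwens and Blinnikov \cite{BB}. For fixed $\eps<1/2$ they show that the total update is at least $\frac1{100}(1-2\eps)^2\log n$, against an upper bound of $2\ln n+O(1)$, and that there are $\Omega((1-2\eps)^2\log n)$ oscillations. For $\eps=0$ they obtain $\Omega(n/\log n)$ oscillations. They prove a linear bound for a plain, length-conditional variant of the NID, and announce the intention to extend it to $e$. (Their count of oscillations differs from ours by at most a factor two.)

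We determine the optimal costs. Saying that a cost has {\em optimal value} $X(n)$ means that every $\eps$-approximation has cost at least $X(n)$ for all large $n$, and that some $\eps$-approximation has cost at most $X(n)$ for all large $n$. The error terms inside $X(n)$ may differ between the two assertions. Unless stated otherwise they may depend on the approximation, on $\eps$, and on the reference machine. Throughout we write $\theta=1-2\eps$.

\begin{theorem}\label{th.main}
Fix a rational $\eps$ with $0<\eps<1/2$, and let
\[
\Lambda=\frac{\log(n/K(n))}{\log(1/\theta)} .
\]

(i) The optimal number of falls is $\lfloor\Lambda+o(1)\rfloor$ (Section~\ref{s.lower}).

(ii) The optimal number of rises is $\lfloor\Lambda-\tau+o(1)\rfloor$, and the optimal number of oscillations is $2\lfloor\Lambda-\tau+o(1)\rfloor+1$. The constant $\tau$ depends only on $\eps$ and is defined in \eqref{eq.tau} (Section~\ref{s.upper}).
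\end{theorem}

The two items quantify the two items of the theorem of \cite{TTV}. Each formula names a single integer, unless $\Lambda$ or $\Lambda-\tau$ is within $o(1)$ of an integer, in which case it leaves two candidates. Next we let the precision depend on the length.

\begin{theorem}\label{th.all}
Let $\eps=\eps(n)$ be a computable rational-valued function with $0<\eps(n)<1/2$, and let
\[
\Lambda^*=\frac{1}{\log(1/\theta)}\,\log\frac{1+\eps n}{1+\eps K(n)} .
\]
The optimal numbers of falls and of rises are $\Lambda^*+O(1/\eps)$, and the optimal number of oscillations is $2\Lambda^*+O(1/\eps)$. The implied constants depend only on the reference machine (Section~\ref{s.all}).
\end{theorem}

\begin{corollary}\label{cor.all}
(i) If $\eps(n)\le1/4$ and $n\eps(n)\to\infty$, then the optimal numbers of falls and of rises are $(1+o(1))\Lambda^*$.

(ii) If $\eps(n)=O(1/n)$, or $\eps=0$, then the optimal numbers of falls, rises and oscillations are $\Theta(n)$.

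(iii) Boundedly many falls, or boundedly many rises, suffice if and only if there is a $\delta>0$ such that $1-2\eps(n)\le n^{-\delta}$ for all large $n$.
\end{corollary}

Item (iii) gives the range of precisions in which the conjecture of \cite{TTV} stays true. For the total update we obtain the sharp constants.

\begin{theorem}\label{th.update}
For $\eps=0$ the optimal total update is $2\ln(n/K(n))-1+o(1)$. For fixed rational $0<\eps<1/2$ it is $2\mu\ln(n/K(n))+O(1)$, where $\mu\in(0,1)$ is the solution of $\mu(1-\ln\mu)=\theta$ (Section~\ref{s.update}).
\end{theorem}

Finally we give the approximating algorithm an oracle. The function $e$ itself stays unrelativized.

\begin{theorem}\label{th.oracle}
Fix a rational $\eps$ with $0\le\eps<1/2$.

(i) An oracle $A$ computes an $\eps$-approximation with boundedly many oscillations if and only if $A$ computes the halting problem. In particular, $e$ is semicomputable relative to $A$ only for such $A$.

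(ii) If $\eps>0$, then for almost every $A$, every $A$-computable $\eps$-approximation has at least $(1-o(1))\Lambda$ falls and at least $(1-o(1))\Lambda$ rises (Section~\ref{s.oracle}).
\end{theorem}

Item (i) parallels a theorem of Beigel et al.\ \cite{Bei} on enumerating constantly many candidates for the complexity of a string.

The formula for $\Lambda$ has a simple explanation. Two strings of length $n$ share about $K(n)$ bits. Consequently, a fall can be forced only by shrinking the numerator plus $K(n)$ by a factor $\theta$, and this sum lies between about $K(n)$ and $n$. The main work is to force such falls with almost no waste.

Several ingredients come from earlier papers. Pairs of the form $(u,u\oplus v)$ are used in \cite{TTV}. Lowering the numerator and the denominator in turn is the method of \cite{AMT} and \cite{BB}. From \cite{BB} we also take the scheme of shrinking a set of pairs while waiting for the approximation to respond, with the coding constant supplied as a parameter. What we add is an averaging argument in which the losses of successive rounds do not accumulate, and a common prefix that fixes the information shared by $x$ and $y$ up to an additive constant.

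\section{Preliminaries}

Strings are finite and binary, $|x|$ is the length of $x$, and $\oplus$ is bitwise exclusive or. Numbers, tuples and finite sets are coded as strings. We write $\log$ for the binary logarithm and $\ln$ for the natural one. Prefix complexity $K$ is defined by an arbitrary optimal prefix machine $U$. We use the following standard facts \cite{LiVi}.
\begin{itemize}
\item We have $\sum_y2^{-K(y|x)}\le1$. Conversely, if $\nu(y|x)\ge0$ is lower semicomputable and $\sum_y\nu(y|x)\le1$ for all $x$, then $K(y|x)\le-\log\nu(y|x)+O(1)$. This is the {\em coding theorem}. Both facts also hold without the condition.
\item Symmetry of information: $K(x,y)=K(x)+K(y|x,K(x))+O(1)$. Also $K(x,K(x))=K(x)+O(1)$.
\item For $x$ of length $n$ we have $1\le K(x)\le n+O(\log n)$. Moreover $K(n)=O(\log n)$ and $K(n)\to\infty$.
\end{itemize}
From now on $k$ abbreviates $K(n)$.

Let $E(x,y)$ and $M(x,y)$ be the numerator and the denominator of $e(x,y)$. Fix computable integer-valued approximations $K_t(\cdot)$ and $K_t(\cdot|\cdot)$ that are nonincreasing in the {\em stage} $t$ and converge to $K$. They define $E_t$, $M_t$ and $e_t=E_t/M_t$. On each pair these equal $E$, $M$ and $e$ for all large $t$. We often suppress the arguments $x,y$. Note that for $0\le a\le b$ and $b>0$,
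\begin{equation}\label{eq.ratio}
a\le E_t\le a+g\ \text{ and }\ b\le M_t\le b+g
\quad\Longrightarrow\quad |e_t-a/b|\le g/b .
\end{equation}

For a string $w$, put $W(w)=2^{|w|}\sum_x2^{-K(x)}$, where the sum is over the strings $x$ with prefix $w$.

\begin{lemma}\label{lem.prefix}
There is an integer $c_1\ge0$ such that $W(w)\le2^{c_1}$ whenever $w$ is a shortest program for its output.
\end{lemma}
\begin{IEEEproof}
Let $\nu(z)$ be the sum of $2^{-K(x)}$ over the $x$ that have a prefix $p$ with $U(p)=z$. This function is lower semicomputable. Each $x$ has at most one halting prefix, so $\sum_z\nu(z)\le1$. Hence $\nu(z)\le2^{c_1-K(z)}$ for some constant $c_1$. Take $z=U(w)$.
\end{IEEEproof}

\section{Every approximation can be led down a staircase}

Fix a length $n$ and a string $w$, and put $N=n-|w|$. For $0\le\alpha\le\beta\le N$, a {\em box of type $(\alpha,\beta)$} is a product $I\times J$ of the following form. The set $I$ consists of the $N$-bit strings with a given prefix of length $N-\beta$, and $J$ of those with a given prefix of length $N-\alpha$. We identify $(u,v)\in I\times J$ with the pair
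\[
x=wu,\qquad y=w(u\oplus v).
\]
In such a box $x$ takes $2^\beta$ values and $x\oplus y$ takes $2^\alpha$ values. Since $\alpha\le\beta$, the string $y$ also takes $2^\beta$ values.

A {\em staircase} is a sequence of integers $s_0<\dots<s_L$ together with an integer $h$ such that $0\le s_0-h$ and $s_L-h\le N$. It has $2L+1$ {\em steps}, numbered $i=1,\dots,2L+1$ in the order
\[
\text{peak }L,\ \text{valley }L,\ \text{peak }L-1,\ \dots,\ \text{valley }1,\ \text{peak }0 .
\]
Peak $j$ and valley $j$ have {\em level} $j$. The {\em target} $(a_i,b_i)$ of step $i$ is $(s_j,s_j+|w|)$ at peak $j$, and $(s_{j-1},s_j+|w|)$ at valley $j$. Its {\em type} is $(\alpha_i,\beta_i)=(a_i-h,b_i-|w|-h)$. Both $a_i$ and $b_i$ are nonincreasing in $i$, and each takes any given value at most twice.

\begin{lemma}\label{lem.box}
There is an algorithm that, given $n$, $w$, a staircase, and stages $t_1,\dots,t_{i-1}$, outputs a box $Q_i$ of type $(\alpha_i,\beta_i)$, with the following property. For any stages $t_1,\dots,t_{2L+1}$ the boxes are nested, and the last box contains a pair $(x,y)$ for which
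\begin{equation}\label{eq.low}
K_{t_i}(y|x)\ge a_i\quad\text{and}\quad K_{t_i}(x)\ge b_i
\end{equation}
holds for all but at most $2^{h+1}(1+W(w))$ values of $i$.
\end{lemma}
\begin{IEEEproof}
Let $Q_1$ be the first box of the required type. Suppose that $Q_i=I_i\times J_i$ and $t_i$ are given. On $Q_i$, let $X_i(u)$ be the indicator of $K_{t_i}(x)<b_i$, and $Y_i(u,v)$ the indicator of $K_{t_i}(y|x)<a_i$. Let $\bar X_i$ be the average of $X_i$ over $I_i$, and $\bar Y_i(u)$ the average of $Y_i(u,v)$ over $v\in J_i$. Define
\[
S_i(u,v)=\sum_{l\le i}\bigl(X_l(u)-\bar X_l+Y_l(u,v)-\bar Y_l(u)\bigr),\qquad S_0=0 .
\]
We maintain that $S_{i-1}$ has average at most $0$ on $Q_i$. The $i$th summand has average $0$ on $Q_i$, so $S_i$ also has average at most $0$ there. The box $Q_i$ is partitioned into boxes of type $(\alpha_{i+1},\beta_{i+1})$. Let $Q_{i+1}$ be the first of them on which $S_i$ has average at most $0$.

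The last box contains a point $(u,v)$ with $S_{2L+1}(u,v)\le0$. For the corresponding pair $(x,y)$, the number of failures of \eqref{eq.low} is at most $\sum_i\bar X_i+\sum_i\bar Y_i(u)$. We have $K_t\ge K$, and no value occurs more than twice among the $a_i$ or among the $b_i$. Therefore, with $x'$ ranging over the extensions of $w$,
\begin{align*}
\sum_i\bar X_i&\le2^{|w|+h}\sum_{x'}\ \sum_{i:\,b_i>K(x')}2^{-b_i}\le2^{h+1}W(w),\\
\sum_i\bar Y_i(u)&\le2^{h}\sum_{y'}\ \sum_{i:\,a_i>K(y'|x)}2^{-a_i}\le2^{h+1}.
\end{align*}
Adding the two bounds proves the lemma.
\end{IEEEproof}

Next we supply matching upper bounds on the complexities. A parameter $H$ trades the accuracy of the steps against the number of exceptions.

\begin{lemma}\label{lem.stair}
There is a constant $c$, depending only on $U$, for which the following holds. Let $\phi$ be an approximation with rational precision $\eps$ at length $n$. Let $H\ge1$ and $s_0<\dots<s_L$ be integers. Let $d$ be the tuple consisting of $n,\eps,H,s_0,\dots,s_L$ and a program for $\phi$. Suppose that $s_0\ge\log H$ and $s_L\le n-K(d)-c$, and put $g_j=c+2\log(1+j/H)$.

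Then there are a positive integer $\kappa$ with $|\kappa-K(d)|\le c$, a pair $x,y$ of length $n$, and stages $p_L<p'_L<p_{L-1}<\dots<p'_1<p_0$, such that at most $H/2$ of the following $2L+1$ inequalities fail:
\begin{equation}\label{eq.stair}
\Bigl|\phi(x,y,p_j)-\frac{s_j}{s_j+\kappa}\Bigr|\le\eps+\frac{g_j}{s_j+\kappa},\qquad
\Bigl|\phi(x,y,p'_j)-\frac{s_{j-1}}{s_j+\kappa}\Bigr|\le\eps+\frac{g_j}{s_j+\kappa}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We describe a single procedure that takes an arbitrary string $w$ as input. It runs $U(w)$ and reads the output as a pair $(d,\gamma)$, where $d$ is a tuple of the above form and $\gamma$ is a natural number. It sets $h=\lfloor\log H\rfloor-c_1-3$ and checks that $s_0,\dots,s_L,h$ form a staircase for $n$ and $w$. If so, it goes through the steps in order. At step $i$, of level $j$, it first {\em announces} the box $Q_i$ of Lemma~\ref{lem.box}. It then searches for a stage $t_i>t_{i-1}$, where $t_0=0$, at which all pairs in $Q_i$ satisfy
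\begin{equation}\label{eq.wait}
\max\{E_{t_i}-a_i,\ M_{t_i}-b_i\}\le\gamma+2\log(1+j/H),\qquad
|\phi(t_i)-e_{t_i}|\le\eps+1/n .
\end{equation}
On some inputs the procedure may get stuck.

We claim that there is a constant $c_0$, independent of $w$, such that all pairs in every announced box satisfy
\begin{equation}\label{eq.up}
\max\{E-a_i,\ M-b_i\}\le c_0+2\log(1+j/H).
\end{equation}
Put $\omega_j=H/(H+j)^2$. Then $\sum_{j\ge1}\omega_j\le1$ and $\omega_0\le1$, so the sum of $\omega_j$ over all steps is at most $4$.

Run the procedure on all inputs $w$ in parallel. Whenever a box is announced, add the weight $2^{-|w|-\beta_i}\omega_j/8$ to each value of $x$ and to each value of $y$ in it. The total weight is at most $\sum_{U(w)\text{ halts}}2^{-|w|}\le1$. By the coding theorem, $M\le|w|+\beta_i-\log\omega_j+O(1)$ on the box.

For the conditional complexities, given a condition $z$, search for its halting prefix $w$, which is unique if it exists, and run the procedure on $w$. If $|z|=n$, then for each announced box $I_i\times J_i$ and each $v\in J_i$, add the weight $2^{-\alpha_i}\omega_j/4$ to $z\oplus(0^{|w|}v)$. For each $z$ the total is at most $1$. Taking $z=x$ and $z=y$ gives $E\le\alpha_i-\log\omega_j+O(1)$ on the box. Since $-\log\omega_j=h+2\log(1+j/H)+O(1)$, the claim follows.

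Now take the tuple $d$ of the lemma, and let $w$ be a shortest program for $(d,c_0)$. Then $\kappa=|w|=K(d)+O(1)$. If $c$ is large enough, the hypotheses on $s_0$ and $s_L$ ensure that we have a staircase and that every $b_i\le n$. By \eqref{eq.up} and the convergence of $\phi$, condition \eqref{eq.wait} holds at all large stages. So the procedure completes every step.

By Lemmas~\ref{lem.prefix} and~\ref{lem.box}, some pair lies in all the boxes and satisfies \eqref{eq.low} with at most $2^{h+c_1+2}\le H/2$ exceptions. Rename the stages $t_i$ as $p_L,p'_L,\dots,p_0$. At every nonexceptional step, \eqref{eq.low}, \eqref{eq.wait} and \eqref{eq.ratio} give \eqref{eq.stair}, provided that $c\ge c_0+1$.
\end{IEEEproof}

For $H=1$ there are no exceptions. We record this case in rescaled form.

\begin{lemma}\label{lem.scaled}
Fix a rational $0\le\eps<1/2$ and an $\eps$-approximation $\phi$. Let $1=z_0<z_1<\cdots$ be real numbers, depending on $k$ and computable uniformly in $j$ and $k$. Suppose that, for large $k$, we have $k(z_j-z_{j-1})\ge3$ for all $j\ge1$. Then for all large $n$ there are an $L$ with $z_{L+1}\ge(1-o(1))n/k$, a pair of length $n$, and stages $p_L<p'_L<\dots<p'_1<p_0$, such that
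\[
\Bigl|\phi(p_j)-\frac{z_j-1}{z_j}\Bigr|\le\eps+\eta_j,\qquad
\Bigl|\phi(p'_j)-\frac{z_{j-1}-1}{z_j}\Bigr|\le\eps+\eta_j,
\]
where $\eta_j=O(\log(j+2)/(kz_j))$ uniformly in $j$.
\end{lemma}
\begin{IEEEproof}
Let $s_0=0$, and for $j\ge1$ compute an integer $s_j$ within $1$ of $k(z_j-1)$. These integers increase strictly. Let $L$ be the largest index with $s_L\le n-\sqrt n$, and take $H=1$. The tuple $d$ contains $n$ and is computable from $n$ and $k$, so $K(d)=k+O(1)$. Hence Lemma~\ref{lem.stair} applies for large $n$, and $s_j+\kappa=kz_j+O(1)$. Substitution in \eqref{eq.stair} gives the two inequalities, and $s_{L+1}>n-\sqrt n$ gives the bound on $z_{L+1}$.
\end{IEEEproof}

Define
\[
D(z,z')=(1-1/z)(1-z/z')\qquad(1\le z\le z').
\]
For the pair of Lemma~\ref{lem.scaled} and $1\le j\le L$, subtraction gives
\begin{align}
\phi(p_j)-\phi(p'_j)&\ge1-z_{j-1}/z_j-2\eps-2\eta_j,\label{eq.fall}\\
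\phi(p_{j-1})-\phi(p'_j)&\ge D(z_{j-1},z_j)-2\eps-\eta_{j-1}-\eta_j.\label{eq.rise}
\end{align}

\section{Lazy approximations make few revisions}\label{s.lazy}

For $x,y$ of length $n$, symmetry of information and $K(n,y)=K(y)+O(1)$ give
\[
K(y|x)\le K(y|n)+O(1)\le K(y|n,k)+O(\log k)\le K(y)-k+O(\log k),
\]
and likewise with $x$ and $y$ interchanged. For a large integer constant $c'$, put $\psi(i)=i-\lceil\sqrt i\,\rceil-c'$ and
\[
k'=\psi(k),\qquad n'=n+\lceil\sqrt n\,\rceil+c'.
\]
Then $E+k'\le M\le n'$, and $n'/k'=(1+o(1))n/k$.

For a given pair, keep only the stages $t$ at which $E_t+\psi(K_t(n))\le M_t\le n'$. This condition is decidable and holds for all large $t$. Renumber these stages $0,1,2,\dots$, and from now on in this section let $E_t,M_t,e_t$ refer to the new numbering. Since $\psi$ is nondecreasing,
\[
k'\le E_t+k'\le M_t\le n'\quad\text{for all }t.
\]
In the estimates we assume that $n$ is so large that $k'\ge1$. We define three $\eps$-approximations.
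\begin{itemize}
\item $\phi^-$ starts at $e_0-\eps$. At stage $t$ it keeps its value if that is within $\eps$ of $e_t$, and otherwise it is reset to $e_t-\eps$.
\item $\phi^+$ is defined in the same way, with $e_0+\eps$ and $e_t+\eps$.
\item $\phi^*$ starts at $e_0+\eps$. At stage $t$ it moves to the nearest point of $[e_t-\eps,e_t+\eps]$.
\end{itemize}
Call an interval of stages $[s,t]$ a {\em descent} if $e_s-e_t>2\eps$, and an {\em ascent} if $e_t-e_s>2\eps$. Intervals are {\em nonoverlapping} if they share at most endpoints.

\begin{lemma}\label{lem.lazy}
(i) The falls of $\phi^-$ correspond to nonoverlapping descents. On a descent, $E_t+k'<\theta(E_s+k')$.

(ii) The rises of $\phi^+$ correspond to nonoverlapping ascents. So do the rising oscillations of $\phi^*$, and during the one corresponding to $[s,t]$ the function $\phi^*$ gains $e_t-e_s-2\eps$.

(iii) For $s<t$ we have $e_t-e_s\le D(M_t/k',M_s/k')\le1-M_t/M_s$. In particular, $M_t<\theta M_s$ on an ascent.
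\end{lemma}
\begin{IEEEproof}
For a fall of $\phi^-$ or a rise of $\phi^+$, take the interval from the previous reset, or from stage $0$, to the present reset. For a rising oscillation of $\phi^*$, let $s$ be the stage reached by the last preceding fall, or $0$ if there is none. Let $t$ be the stage reached by the last rise of the oscillation. Then $\phi^*(s)=e_s+\eps$ and $\phi^*(t)=e_t-\eps$. This proves the correspondences.

On a descent, $E_t/M_s\le e_t<E_s/M_s-2\eps$. Hence $E_t<E_s-2\eps M_s\le E_s-2\eps(E_s+k')$, which is the inequality in (i). For (iii), use $e_t-e_s\le E_t/M_t-E_t/M_s=e_t(1-M_t/M_s)$ and $e_t\le1-k'/M_t$.
\end{IEEEproof}

\section{How far the NID is from lower semicomputable}\label{s.lower}

Put $q=\lceil\sqrt k\,\rceil$ and
\[
P_j=\prod_{i=1}^j\Bigl(1+\frac1{qi^2}\Bigr),\qquad P_0=1.
\]
Since $k\to\infty$, we have $P_j=1+o(1)$ uniformly in $j$. These factors will absorb the errors $\eta_j$.

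\begin{IEEEproof}[Proof of Theorem~\ref{th.main}(i)]
If $\phi^-$ has $F$ falls, then $k'\le\theta^Fn'$ by Lemma~\ref{lem.lazy}(i). As $F$ is an integer, $F\le\lfloor\Lambda+o(1)\rfloor$.

Given any $\eps$-approximation, apply Lemma~\ref{lem.scaled} with $z_j=\theta^{-j}P_j$. By \eqref{eq.fall},
\[
\phi(p_j)-\phi(p'_j)\ge\frac{\theta}{qj^2+1}-O\Bigl(\frac{\theta^j\log(j+2)}{k}\Bigr).
\]
The sequence $j^2\theta^j\log(j+2)$ is bounded and $q=o(k)$. So for large $n$ the right-hand side is positive for every $j\ge1$, and there are at least $L$ falls. From $z_{L+1}\ge(1-o(1))n/k$ we get $L+1>\Lambda-o(1)$, that is, $L\ge\lfloor\Lambda-o(1)\rfloor$.
\end{IEEEproof}

\section{How far the NID is from upper semicomputable}\label{s.upper}

Rises are slightly more expensive to force than falls, because the peaks lie below $1$. For $z>1/\theta$ define
\[
G(z)=\frac{z(z-1)}{\theta z-1}=\frac z\theta+\frac{(1-\theta)z}{\theta(\theta z-1)} .
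\]
Then $D(z,G(z))=2\eps$. Moreover, $D(z,z')>2\eps$ holds if and only if $z>1/\theta$ and $z'>G(z)$. The derivative of $G$ has the sign of $\theta z^2-2z+1$. Hence $G$ attains its minimum at
\[
\rho_0=\frac1{1-\sqrt{2\eps}}
\]
and increases from there on. Put $\rho_{j+1}=G(\rho_j)$. For $z\ge\rho_0$ the difference $G(z)-z/\theta$ is positive and bounded. Therefore $\theta^j\rho_j$ increases to a finite limit, and is within $O(\theta^j)$ of that limit. Define $\tau$ by
\begin{equation}\label{eq.tau}
\theta^{-\tau}=\lim_{j\to\infty}\theta^j\rho_j,\qquad\text{so that}\qquad\rho_j=\theta^{-j-\tau}+O(1).
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{th.main}(ii)]
Suppose that a pair has $R\ge1$ nonoverlapping ascents. By Lemma~\ref{lem.lazy}(iii), each ascent $[s,t]$ satisfies $M_s/k'>G(M_t/k')$. So the last one starts with $M_s/k'>\min G=\rho_1$. Since $G$ increases beyond $\rho_0$, the one before it starts with $M_s/k'>\rho_2$, and so on. Thus $n'/k'>\rho_R$. As $n/k\to\infty$, \eqref{eq.tau} gives $R\le\lfloor\Lambda-\tau+o(1)\rfloor$. By Lemma~\ref{lem.lazy}(ii) this bounds the rises of $\phi^+$ and the rising oscillations of $\phi^*$. The number of falling oscillations is at most one larger. This proves both upper bounds.

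Given any $\eps$-approximation, apply Lemma~\ref{lem.scaled} with $z_0=1$ and $z_{j+1}=\rho_jP_j$ for $j\ge0$. For $j\ge1$,
\[
1-\frac{z_j}{z_{j+1}}\ge D(z_j,z_{j+1})\ge
\Bigl(1-\frac1{\rho_{j-1}}\Bigr)\Bigl(1-\frac{\rho_{j-1}}{\rho_j}+\frac{\rho_{j-1}}{\rho_j(qj^2+1)}\Bigr)
=2\eps+\Omega\Bigl(\frac1{qj^2}\Bigr).
\]
The errors $\eta_j$ and $\eta_{j+1}$ are $O(\theta^j\log(j+2)/k)$. As in the previous section, for large $n$ the right-hand sides of \eqref{eq.fall} and \eqref{eq.rise} are therefore positive at all the levels $L,\dots,2$. Each of these levels yields a fall followed by a rise. Level $1$ yields a further fall, since $1-z_0/z_1=\sqrt{2\eps}>2\eps$.

With $R=L-1$ we have found $R$ rises and $2R+1$ oscillations. Finally, $\rho_{R+1}P_{R+1}=z_{L+1}\ge(1-o(1))n/k$. By \eqref{eq.tau} this gives $R+1>\Lambda-\tau-o(1)$, as required.
\end{IEEEproof}

\section{The bounds extend to every precision}\label{s.all}

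In the proof of Theorem~\ref{th.all}, all implied constants depend only on $U$. We repeatedly use $\ln(1/\theta)\ge2\eps$.

\begin{IEEEproof}[Proof of Theorem~\ref{th.all}]
{\em Upper bounds.} By Lemma~\ref{lem.lazy}, it suffices to count nonoverlapping intervals on which a nonincreasing integer quantity in $[k',n']$ drops below $\theta$ times its value. Let $m=\max\{k',1/\eps\}$. At most $\max\{0,\log(n'/m)\}/\log(1/\theta)$ of these intervals end with a value at least $m$. The others end with distinct positive integer values below $1/\eps$. For large $n$ we have $n'\le2n$ and $m\ge(k+1/\eps)/3$. So the total is at most $\Lambda^*+O(1/\eps)$.

{\em Lower bounds.} Let $H=\lceil1/\eps\rceil$, so that $1/H\le\eps\le2/H$. Let $g_j$ and $\omega_j$ be as in Lemma~\ref{lem.stair} and its proof. For $j\ge1$ we have $\omega_j\le1/4$. With a large integer constant $c_2\ge8$, define
\[
s_0=\Bigl\lceil\frac{c_2(k+H)}\theta\Bigr\rceil,\qquad
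s_j=\Bigl\lceil\frac{s_{j-1}}{\theta(1-\omega_j)}\Bigr\rceil .
\]
We can choose $c_2$ so that
\begin{equation}\label{eq.slack}
\theta\omega_js_{j-1}\ge16\eps k+4g_j+1\qquad(j\ge1).
\end{equation}
To see this, put $u=1+j/H$. Since $1/\theta\ge\exp(2/H)$, the left-hand side is at least $c_2(1+k/H)u^{-2}\exp(2u-4)$, whereas the right-hand side is $O((1+k/H)u)$.

In particular $\omega_js_{j-1}\ge1$, and hence
\[
s_j\le\frac{s_{j-1}}\theta\cdot\frac{1+\omega_j}{1-\omega_j}\le\frac{s_{j-1}}\theta\exp(3\omega_j).
\]
It follows that $s_j\le\exp(3)s_0\theta^{-j}$. Let $L+1$ be the least index $j\ge0$ with $s_j>n/2$. Then $n+1/\eps=O((k+1/\eps)\theta^{-L-2})$, and so
\[
L\ge\Lambda^*-O(1/\eps).
\]
If $L<1$ there is nothing more to prove. Otherwise, note that the tuple $d$ is computable from $n$ and $k$, once $\phi$ and the function $\eps$ are fixed. Hence for large $n$ Lemma~\ref{lem.stair} applies, with $\kappa\le2k$.

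Call $j\in\{1,\dots,L\}$ {\em good} if \eqref{eq.stair} holds at $p_j$, $p'_j$ and $p_{j-1}$. Each exception affects at most two values of $j$, so at least $L-H$ of them are good. Using $s_{j-1}\ge8k$ and \eqref{eq.slack}, we find
\begin{align*}
\frac{s_{j-1}}{s_{j-1}+\kappa}-\frac{s_{j-1}}{s_j+\kappa}
&=\Bigl(1-\frac{s_{j-1}}{s_j}\Bigr)\frac{s_{j-1}}{s_{j-1}+\kappa}\cdot\frac{s_j}{s_j+\kappa}
\ge(2\eps+\theta\omega_j)\Bigl(1-\frac{4k}{s_{j-1}}\Bigr)\\
&\ge2\eps-\frac{8\eps k}{s_{j-1}}+\frac{\theta\omega_j}2>2\eps+\frac{2g_j}{s_{j-1}} .
\end{align*}
Also $s_j/(s_j+\kappa)\ge s_{j-1}/(s_{j-1}+\kappa)$. So for every good $j$, the value $\phi(p'_j)$ is smaller than both $\phi(p_j)$ and $\phi(p_{j-1})$. This gives at least $L-H$ falls, $L-H$ rises and $2(L-H)$ oscillations.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor.all}]
(i) Under these hypotheses $\eps\Lambda^*\to\infty$.

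(ii) For every large integer $r$, the approximation has precision $r/n$ at all large lengths. For that precision $\Lambda^*=(1+o(1))\,n\ln(1+r)/(2r)$, while the error term is $O(n/r)$ with a constant independent of $r$. A large $r$ gives a linear lower bound. Conversely, the sequence $e_t$ of Section~\ref{s.lazy} changes at most $2n'$ times.

(iii) If $\theta\le n^{-\delta}$ for large $n$, then $\Lambda^*$ and $1/\eps$ are bounded. For the converse, replace $\eps$ by $\max\{\eps,1/4\}$. Then $\Lambda^*=(1-o(1))\log n/\log(1/\theta)$ must be bounded. So $\theta\le n^{-\delta}$ for some $\delta>0$ and all large $n$. In particular, the replacement changed only finitely many values of $\eps$.
\end{IEEEproof}

\section{The optimal total update}\label{s.update}

\begin{IEEEproof}[Proof of Theorem~\ref{th.update}]
First let $\eps>0$. The function $u+\mu\ln(1/u)$ on $u>0$ has its minimum at $u=\mu$, where its value is $\theta$. By Lemma~\ref{lem.lazy}, a rising oscillation of $\phi^*$ therefore gains at most
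\[
\theta-M_t/M_s\le\mu\ln(M_s/M_t).
\]
So the rises of $\phi^*$ add up to at most $\mu\ln(n'/k')$. Since $\phi^*$ is bounded, its falls add up to the same amount within $O(1)$. This proves the upper bound.

For the lower bound use Lemma~\ref{lem.scaled} with $z_j=\mu^{-j}$. We have $\theta-\mu=\mu\ln(1/\mu)$ and $\sum_j\eta_j=O(1)$. By \eqref{eq.fall}, the falls between $p_L$ and $p_0$ add up to at least
\[
L\mu\ln(1/\mu)-O(1)\ge\mu\ln(n/k)-O(1).
\]
The values $\phi(p_L)$ and $\phi(p_0)$ are bounded, so the same bound holds for the rises.

Now let $\eps=0$, so that $\phi^*(t)=e_t\in[0,1]$. Since $D(z,z')\le\int_z^{z'}(1-1/u)\,du/u$, Lemma~\ref{lem.lazy}(iii) shows that the rises add up to at most
\[
\int_1^{n'/k'}\Bigl(1-\frac1u\Bigr)\frac{du}u=\ln(n/k)-1+o(1).
\]
The falls exceed the rises by at most $1$ in total. This proves the upper bound.

For the lower bound take $z_j=(1+j/q)^2$, where $q=\lceil\sqrt k\,\rceil$. Then $\sum_j\eta_j=O(q\log q/k)=o(1)$, and $z_j/z_{j-1}=1+O(1/(q+j))$. Apart from the errors $\eta$, the sum of the right-hand sides of \eqref{eq.fall} and \eqref{eq.rise} is
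\[
\Bigl(2-\frac1{z_{j-1}}\Bigr)\frac{z_j-z_{j-1}}{z_j}
=\int_{z_{j-1}}^{z_j}\Bigl(2-\frac1u\Bigr)\frac{du}u-O\Bigl(\frac1{(q+j)^2}\Bigr).
\]
Summing over $j$, the total update is at least $2\ln z_L-1-o(1)$. Finally, $z_L=(1-o(1))z_{L+1}\ge(1-o(1))n/k$.
\end{IEEEproof}

\section{Incomplete oracles do not make the NID semicomputable}\label{s.oracle}

If $\phi$ uses an oracle, the procedure of Lemma~\ref{lem.stair} cannot tell when $\phi$ has responded. We use the running times of short programs as clocks instead. Let $\mathcal H_m$ be the set of programs of length at most $m$ on which $U$ halts.

\begin{lemma}\label{lem.list}
Let $\phi$ be an $A$-computable $\eps$-approximation, and fix a rational $\sigma$ with $0<\sigma<\theta$. There is an integer $c_3$ with the following property. Given positive integers $n,m,L$ with $m\ge\log n$ and $n\ge c_3Lm\sigma^{-L}$, we can uniformly enumerate, with oracle $A$, a list of at most $2L+1$ finite sets. If $\phi$ has fewer than $2L$ oscillations on every pair of length $n$, then $\mathcal H_m$ is on the list.
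\end{lemma}
\begin{IEEEproof}
Take $w$ empty, $h=-3$, $s_0=c_4Lm$ and $s_j=\lceil s_{j-1}/\sigma\rceil$, where the integer $c_4$ is chosen below. Since $s_L\le(s_0+L)\sigma^{-L}$, this is a staircase if $c_3=c_4+4$. As $W(w)\le1$, Lemma~\ref{lem.box} allows no exceptions.

Suppose that $t_1,\dots,t_{i-1}$ are running times of programs in $\mathcal H_m$. Then $Q_i$ is computable without an oracle from these programs and the numbers $n,L,s_0\le n$. This description takes $O(Lm)$ bits. Hence all pairs in $Q_i$ satisfy $E\le a_i+g$ and $M\le b_i+g$, where $g=c_5Lm$ and the integer $c_5$ does not depend on $c_4$. Choose $c_4$ so large that $2(g+1)/s_0<\theta-\sigma$ for all $L,m$.

The enumeration goes through the steps $i=1,\dots,2L+1$, with $t_0=0$. At step $i$, use $A$ to find a stage $r_i>t_{i-1}$ at which all pairs in $Q_i$ satisfy
\[
E_{r_i}\le a_i+g,\qquad M_{r_i}\le b_i+g,\qquad|\phi(r_i)-e_{r_i}|\le\eps+1/n .
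\]
Such a stage exists. Put on the list the set of programs of length at most $m$ that halt within $r_i$ steps. Then wait for a further program of length at most $m$ to halt, and let $t_i>r_i$ be its running time.

If one of these waits never ends, the last set listed is $\mathcal H_m$. Otherwise, take the pair given by Lemma~\ref{lem.box}. It satisfies \eqref{eq.low} at stage $t_i$, and hence also at the earlier stage $r_i$. By \eqref{eq.ratio}, $\phi(r_i)$ is within $\eps+(g+1)/s_0$ of $a_i/b_i$. This ratio is $1$ at the peaks and at most $\sigma$ in the valleys. By the choice of $c_4$, the function $\phi$ has at least $2L$ oscillations on this pair.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th.oracle}]
(i) The halting problem computes $e$. Conversely, suppose that $\phi$ always has fewer than $2L$ oscillations. Apply Lemma~\ref{lem.list} with $n=c_3Lm\lceil\sigma^{-L}\rceil$. For all $m$ from some $m_0$ on, we obtain uniformly $A$-enumerable lists of bounded size that contain $\mathcal H_m$.

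We finish with the classical argument for trees of bounded width. The nodes at depth $m\ge m_0$ are the listed sets whose restriction to lengths at most $m'$ is on the list for $m'$, for every $m_0\le m'\le m$. They form an $A$-enumerable tree, and $(\mathcal H_m)$ is a path in it. Let $B$ be the largest width that occurs infinitely often. Beyond some fixed depth, a layer in which $B$ nodes have appeared is known to be complete, and there are infinitely many such layers. The tree has finitely many infinite paths, so some node $\mathcal H_{m_1}$ lies on only one of them. To compute $\mathcal H_m$, search for a layer beyond $m$ and $m_1$ that is known to be complete, and in which all nodes extending $\mathcal H_{m_1}$ have the same restriction to lengths at most $m$. It exists by K\"onig's lemma, and that restriction is $\mathcal H_m$.

(ii) From $\mathcal H_m$ we can compute a string of complexity greater than $m$, so $K(\mathcal H_m)\ge m-O(1)$. Apply the coding theorem to $\nu(z)=\int2^{-K^A(z)}\,dA$. By Markov's inequality, the oracles with $K^A(\mathcal H_m)<m/2$ have measure $O(2^{-m/2})$. By the Borel--Cantelli lemma, almost every $A$ satisfies $K^A(\mathcal H_m)\ge m/2$ for all large $m$.

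Fix such an $A$, an $A$-computable $\eps$-approximation $\phi$, and rationals $0<\delta<1$ and $0<\sigma<\theta$. Put $m=\lceil n^{\delta/2}\rceil$ and $L=\lfloor(1-\delta)\log n/\log(1/\sigma)\rfloor$. Lemma~\ref{lem.list} applies for large $n$. Every set on the list has $A$-complexity $O(\log n)$, which is less than $m/2$ for large $n$. So $\mathcal H_m$ is not on the list. Hence $\phi$ has at least $2L$ oscillations, and therefore at least $L$ falls and $L$ rises. Let $\delta$ tend to $0$ and $\sigma$ to $\theta$.
\end{IEEEproof}

\begin{remark}
Boundedness cannot be relaxed in Theorem~\ref{th.oracle}(i). There is a Turing incomplete computably enumerable set $A$ that is {\em SJT-hard}; see \cite{DG}. This implies that, for every positive, computable, nondecreasing and unbounded $f$, and every total function $T$ computable from the halting problem, $A$ can uniformly enumerate at most $f(n)$ candidates that include $T(n)$. Let $T(n)$ be the table of all values of $E$ and $M$ at length $n$. Update the estimate to $e_t$ only if the stage-$t$ table has appeared among the candidates by stage $t$. The tables are nonincreasing in $t$, so this $0$-approximation changes at most $f(n)$ times.
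\end{remark}

\section{Open Problem}

For $\eps=O(1/n)$ we have determined the number of revisions only up to a constant factor. No machine-independent constant is possible there. As observed in \cite{BB}, if all programs of $U$ have length divisible by $r$, then $O(n/r)$ revisions suffice. It remains to find out how the constant depends on $U$. The sequence $e_t$ of Section~\ref{s.lazy} falls only when its numerator does, so $(1+o(1))n$ falls always suffice.

{\bf Question} Is there an optimal prefix machine for which every $0$-approximation of the NID needs $(1-o(1))n$ falls?

\end{document}
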